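\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\fr}{\mathfrak}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]

\title{Noncommutative deformations of complete Riemannian manifolds and the classical Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
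\parindent=0cm
\parskip=4pt

{\bf Abstract.} Let $P$ be a complete simply connected Riemannian manifold with sectional curvature bounded below. Let $\pi$ be a Poisson tensor whose metric contravariant connection is an $\F^{reg}$-connection, for instance a generically invertible one. We show that $\pi$ satisfies Hawkins' conditions for a noncommutative deformation if and only if it comes from a unimodular solution of the classical Yang-Baxter equation on the Lie algebra of Killing fields. We also determine, up to finite coverings, the closed symplectic manifolds which come from a solution of this equation, and hence those which carry a twist star product. They are the quotients of solvable symplectic Lie groups by lattices.

\section{Introduction and main results}

Hawkins [11], [12] found three conditions on the Poisson tensor $\pi$ of a noncommutative deformation of a Riemannian manifold $(P,g)$:
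\begin{enumerate}
\item the metric contravariant connection $\D$ of $(g,\pi)$ has no curvature;
\item its metacurvature $\M$ is zero;
\item $d(i_\pi\epsilon)=0$, where $\epsilon$ is the Riemannian volume.
\end{enumerate}
When they hold, we call $\pi$ {\it compatible} with $g$. For compact $P$, Hawkins proved that a compatible tensor is locally built from commuting Killing fields ([12], Theorem 6.6). Boucetta [5] then constructed compatible tensors from non-commuting Killing fields by means of the classical Yang-Baxter equation. This paper is about the converse of his construction.

We first recall the construction. Let $\G$ be a finite dimensional real Lie algebra and $r=\sum r^{ij}u_i\otimes u_j\in\wedge^2\G$. Put $r(\al)=\sum r^{ij}\al(u_i)u_j$. The classical Yang-Baxter equation reads
$$\al([r(\be),r(\ga)])+\be([r(\ga),r(\al)])+\ga([r(\al),r(\be)])=0,\quad\al,\be,\ga\in\G^*.\eqno(Y\!-\!B)$$
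It says that $\im r$ is a subalgebra on which the inverse $\om_r$ of $r$ is a 2-cocycle. A solution is {\it unimodular} if $\im r$ is unimodular. In that case $\im r$ is solvable ([7], [14]).

If $\G$ is a Lie algebra of vector fields on $P$, a solution $r$ defines a Poisson tensor $\Ga(r)$. Suppose that $\G$ consists of Killing fields. We shall use two facts from [5] (Theorem 1.2 and the proof of Theorem 1.1).
\begin{enumerate}
\item[(B1)] The metric contravariant connection of $\Ga(r)$ is flat, and it is given by $\D_\al\be=\sum r^{ij}\al(u_i)L_{u_j}\be$.
\item[(B2)] Write $r=\sum e_i\wedge f_i$ in a basis of $\im r$, and put $m=\sum[e_i,f_i]$. Then $r$ is unimodular if and only if $m=0$, and $d(i_{\Ga(r)}\epsilon)=\pm i_m\epsilon$.
\end{enumerate}
Boucetta obtained $\M=0$ when $\im r$ acts locally freely. In that case $\D$ is an {\it $\F^{reg}$-connection}: on the dense open set $P^{reg}$ where the rank of $\pi$ is locally constant, $\D_\al=0$ for every $\al\in\ker\pi$. This property is automatic if $\pi$ is invertible on a dense set.

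The closest known converse is due to Boucetta and Saassai [6]. To a flat torsion-free $\F^{reg}$-connection they attached a tensor ${\bf T}$ with $\D{\bf T}=\M$. They showed that, if ${\bf T}=0$, then near a regular point $\pi$ comes from a solution of $(Y\!-\!B)$ acting freely. However, ${\bf T}=0$ is strictly stronger than $\M=0$, even on Euclidean space (see the Remark below). Compatible Poisson-Lie structures were studied in [2]. Our first theorem replaces the condition on ${\bf T}$ by a curvature bound. It is global, it includes the singular points, and the action need not be free.

\begin{thm}
Let $(P,g)$ be a complete simply connected Riemannian manifold with sectional curvature bounded below, and let $\K$ be its Lie algebra of Killing fields. Let $\pi$ be a Poisson tensor whose metric contravariant connection is an $\F^{reg}$-connection. Then the following are equivalent:

$i)$ $\pi$ is compatible with $g$;

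$ii)$ $\pi=\Ga(r)$ for a unimodular solution $r\in\wedge^2\K$ of $(Y\!-\!B)$.

The solution $r$ is unique. Uniqueness and the implication $ii)\Rightarrow i)$ hold on every connected Riemannian manifold, with no hypothesis on $\D$.
\end{thm}

The proof uses a tensor $E$ which is linear in $\pi$ and vanishes when $\pi=\Ga(r)$. Whenever $\D$ is flat, we show that $\M=0$ if and only if $\D E=0$. For a compatible tensor with an $\F^{reg}$-connection, we then prove a Bochner formula for the scalar curvature $s$ of $g$:
$$\tr\D^2s=-|E|^2.$$

The second theorem involves no metric. Bieliavsky, Esposito, Waldmann and Weber [3] raised the question of which Poisson structures admit a star product induced by a Drinfeld twist. These are exactly the tensors $\Ga(r)$ ([3], [9]). They proved that a closed symplectic manifold of this kind is homogeneous, and they excluded the sphere and the surfaces of higher genus. A further obstruction was found in [8]. We solve the closed symplectic case up to finite coverings.

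\begin{thm}
Let $P$ be a closed connected manifold and $r$ a solution of $(Y\!-\!B)$ on a Lie algebra of vector fields on $P$. Suppose that $\Ga(r)$ is invertible. Then:

$i)$ $r$ is unimodular, so $P$ is a homogeneous space of a solvable Lie group;

$ii)$ a finite covering of $P$ is symplectomorphic to $\Lambda\backslash S$, where $S$ is a simply connected solvable Lie group with a left invariant symplectic form and $\Lambda$ is a lattice.

Conversely, every such $\Lambda\backslash S$ comes from a solution of $(Y\!-\!B)$.
\end{thm}

We list some consequences. Items 2 and 3 are proved at the end of Subsection 2.2.
\begin{enumerate}
\item Let $P$ be complete and simply connected, with sectional curvature bounded below. If $P$ carries a compatible tensor which is invertible on a dense set, then a unimodular solvable Lie group acts transitively on $P$ by isometries. Indeed, the group generated by $\im r$ has an open orbit, and an open orbit of a group of isometries is closed.

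\item Let $P$ be complete, with curvature tensor $R$, and suppose that $R,\na R,\dots,\na^kR$ are bounded. Suppose also that, at a dense set of points, no non-zero skew-symmetric endomorphism annihilates all these tensors. Then every compatible tensor has an $\F^{reg}$-connection. For such metrics, Theorem 1.1 describes all compatible tensors.

\item Hawkins' theorem extends to finite volume. If $P$ is complete of finite volume, every compatible tensor lifts to $\Ga(r)$ on the universal covering, where $\im r$ is an abelian algebra of Killing fields. No hypothesis on the curvature or on $\D$ is needed.

\item A closed symplectic manifold with a twist star product is aspherical, has a polycyclic fundamental group, and has a parallelizable finite covering. In positive dimension it is never simply connected.
\end{enumerate}

{\bf Remark.}
\begin{enumerate}
\item On $\R^2\times\R^2$, let $J_1,J_2$ be the rotation fields of the two factors. Then $r=\pa_{x_1}\wedge\pa_{y_1}+\pa_{x_2}\wedge\pa_{y_2}+J_1\wedge J_2$ is a unimodular solution and $\Ga(r)$ is invertible. Since $r$ is unique and $\dim\im r=6$, no free isometric action gives $\Ga(r)$, even locally. So ${\bf T}\ne0$.

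\item The curvature bound cannot be dropped. On $\R^4$ take the complete metric and the Poisson tensor
$$g=du^2+dw^2+dx^2+\eta^2,\quad\eta=dy+u^2dx,\qquad\pi=\pa_u\wedge\pa_y+\pa_x\wedge\pa_w.$$
The forms $du,dw,dx,\eta$ have zero Koszul brackets, so they are $\D$-parallel. Since $d\eta=2u\,du\wedge dx$, formula (2) below gives $\M=0$, and $\pi$ is compatible. But $s=-2u^2$ is not constant, so $\pi$ is not tangent to the orbits of Killing fields.

\item The volume condition cannot be dropped. The Podle\'s Poisson tensor on the round sphere satisfies the first two conditions ([12], Section 3), whereas $\fr{so}(3)$ has no non-zero solution of $(Y\!-\!B)$.

\item There is no Lorentzian version, even for flat tori. On $\R^3/{\mathbb Z}^3$ take $g=2\,du\,dv+dx^2$ and $\pi=f(u)\,\pa_v\wedge\pa_x$, with $f>0$ non-constant. Put $a=-xf'/f$. The local forms $du$, $dx+a\,du$ and $dv-a\,dx-\frac12a^2du$ have constant scalar products and zero Koszul brackets. Their differentials are multiples of $dx\wedge du$, with coefficients affine in $x$ and independent of $v$. By (2), $\pi$ is compatible. But a tensor $\Ga(r)$ built from Killing fields of Minkowski space has polynomial coefficients.

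\item We do not know whether the hypothesis on $\D$ in Theorem 1.1 can always be removed, as it can in items 2 and 3 of the list above.
\end{enumerate}

Both theorems are proved in Section 2.

{\bf Notations.} The metric identifies vectors with covectors. We define $\pi v$ by $\ip{\pi v,w}=\pi(v,w)$. The Koszul bracket is $[\al,\be]_\pi=L_{\pi\al}\be-i_{\pi\be}d\al$. The connection $\D$ is characterized by $\D g=0$ and $\D_\al\be-\D_\be\al=[\al,\be]_\pi$. A Casimir function is a function $f$ with $\pi\,df=0$. The Levi-Civita connection is $\na$, and $R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$. If $N(u,v)$ is an endomorphism, we write $N(u,v,w,z)=\ip{N(u,v)w,z}$.

\section{Proof of Theorem 1.1 and Theorem 1.2}

\subsection{Preliminaries}

For flat $\D$, Hawkins [12] extends the Poisson bracket to differential forms. The extension is symmetric on 1-forms and satisfies
$$\{f,\sigma\}=\D_{df}\sigma,\qquad\{df,\be\}=d\D_{df}\be-\D_{df}d\be,$$
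$$\{f\al,\be\}=f\{\al,\be\}+\al\wedge\D_{df}\be.$$
The metacurvature is the totally symmetric tensor, with values in 2-forms, given by
\begin{equation}
\M(df,\al,\be)=\{f,\{\al,\be\}\}-\{\{f,\al\},\be\}-\{\{f,\be\},\al\}.
\end{equation}
For $\D$-parallel 1-forms $\al,\be,\ga$ one has ([12]; see also [6], Section 2)
\begin{equation}
\{\al,\be\}=-\D_\be d\al,\qquad\M(\al,\be,\ga)=-\D_\ga\D_\be d\al.
\end{equation}

We work on the bundle $Q\to P$ of orthonormal frames. Put $V=\R^n$, and identify $\wedge^2V$ with $\fr{so}(n)$ so that $\ip{u\wedge w,A}=\ip{Au,w}$. Sums over $a$ and over $A$ run through orthonormal bases of $V$ and of $\fr{so}(n)$.

A tensor field $t$ on $P$ is an equivariant function on $Q$. For $v,w\in V$ and $A\in\fr{so}(n)$, there are vector fields $B_w$, $A^*$ and $H_v$ on $Q$ such that
$$B_wt=\na_wt,\qquad A^*t=-A\cdot t,\qquad H_vt=\D_vt.$$
The $B_a$ and $A^*$ form the usual parallelism of $Q$. If we write $\D_v=\na_{\pi v}+C_v$, then $C_v\in\fr{so}(n)$ and $H_v=B_{\pi v}-C_v^*$. Here and below, the notation is extended linearly over functions on $Q$. We have
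\begin{equation}
[A^*,B_w]=B_{Aw},\qquad[A^*,H_v]=H_{Av},\qquad[B_w,B_z]=-R(w,z)^*.
\end{equation}
The vanishing of the torsion of $\D$ means that
\begin{equation}
\ip{C_uv-C_vu,z}=(\na_z\pi)(u,v).
\end{equation}
If $\D$ is flat, then $[H_u,H_v]$ kills all tensor fields, so $[H_u,H_v]=0$.

Put $W(v,w)=[H_v,B_w]$. From (3) and (4) we get
\begin{equation}
W(v,w)=\sum_a\ip{C_av,w}B_a+N(v,w)^*,\qquad N(v,w)=(\na_wC)_v-R(\pi v,w).
\end{equation}
Let $E$ and $F$ be the symmetric and skew-symmetric parts of $N(v,w)$ in $v,w$. They are tensor fields on all of $P$, and
\begin{equation}
W(v,w)+W(w,v)=2E(v,w)^*.
\end{equation}

\begin{pr}
We have $F(u,w,v,z)=-F(v,z,u,w)$ and
\begin{equation}
E(u,w,v,z)+E(u,v,z,w)+E(u,z,w,v)=0.
\end{equation}
\end{pr}

{\bf Proof.} By (4),
$$N(u,w,v,z)-N(v,w,u,z)=(\na^2_{w,z}\pi)(u,v)-R(\pi u,w,v,z)+R(\pi v,w,u,z).$$
Subtract the same expression with $w$ and $z$ exchanged. The Ricci identity contributes $R(w,z,\pi u,v)+R(w,z,u,\pi v)$. By the first Bianchi identity, the curvature terms contribute the opposite. Hence
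$$N(u,w,v,z)-N(v,w,u,z)-N(u,z,v,w)+N(v,z,u,w)=0.$$
Under the exchange of $(u,v)$ with $(w,z)$, the contribution of $E$ is odd and that of $F$ is even. So each of them vanishes.

For $F$, this says that $F(u,w,v,z)+F(v,z,u,w)$ is symmetric in $u,v$. It is also skew in $u,w$, so it is zero. For $E$, it says that the left side of (7) vanishes when $w=u$. That side is then totally skew, so it is a multiple of the alternation of $E$, which is zero. $\Box$

In particular,
\begin{equation}
E(v,v,w,z)=E(v,w,v,z)-E(v,z,v,w).
\end{equation}

\begin{pr}
Suppose that $\D$ is flat. Then
\begin{equation}
\begin{split}
[H_u,W(v,w)]={}&H_{E(u,v)w-E(v,w)u-E(u,w)v}\\
&+\big((\D_uE)(v,w)+(\D_vE)(u,w)-(\D_wE)(u,v)\big)^*.
\end{split}
\end{equation}
Moreover, $\M=0$ if and only if $\D E=0$.
\end{pr}

{\bf Proof.} The left side of (9) is symmetric in $u,v$. By (6), it therefore equals
$$[H_u,E(v,w)^*]+[H_v,E(u,w)^*]-[H_w,E(u,v)^*].$$
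With (3) this gives (9).

For a 1-form $\ga$ and $w\in V$, define $\ga^w:Q\to V$ by $\ip{\ga^w,a}=\ip{B_a\ga,w}$. For 1-forms $\ga,\be$, define a 2-tensor by
$$b(\ga,\be)(w,z)=\ip{(H_{\ga^w}-W(\ga,w))\be,z}.$$
We claim that
\begin{align}
\{\ga,\be\}(w,z)&=b(\ga,\be)(w,z)-b(\ga,\be)(z,w),\\
b(\ga,\be)(w,z)+b(\be,\ga)(z,w)&=E(\ga,w,\be,z)+E(\be,z,\ga,w).
\end{align}
If $\ga$ is exact, then $H_{\ga^w}-W(\ga,w)=[B_w,H_\ga]$, and (10) is the formula for $\{df,\be\}$. Both sides of (10) obey the same product rule in $\ga$, so (10) holds in general. By (5),
$$b(\ga,\be)(w,z)=\pi(\ga^w,\be^z)+\ip{C_{\ga^w}\be,z}-\ip{C_{\be^z}\ga,w}+N(\ga,w,\be,z).$$
So (11) follows from Proposition 2.1.

Now take $\al=df$, and put $\ga=\D_\al\al$ and $U_w=[B_w,H_\al]=H_{B_w\al}-W(\al,w)$. We have $H_\al B_w\al=B_w\ga-U_w\al$. At a point of $Q$ where $\al=v$, this gives
$$[H_\al,U_w]=H_{B_w\ga-2U_w\al}-W(\ga,w)-[H_v,W(v,w)].$$
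Since $d\ga=\{\al,\al\}$, formulas (10), (11) and (8) give
\begin{align*}
\ip{B_w\ga-\ga^w-2U_w\al,z}&=-b(\al,\al)(w,z)-b(\al,\al)(z,w)\\
&=\ip{E(v,v)w-2E(v,w)v,z}.
\end{align*}
Combining this with (9), we obtain
$$[H_\al,U_w]=H_{\ga^w}-W(\ga,w)-\big(2(\D_vE)(v,w)-(\D_wE)(v,v)\big)^*.$$
Put $p(w,z)=(\D_vE)(v,w,v,z)$, $q(w,z)=(\D_wE)(v,v,v,z)$ and $Z=2p-q$. Applying the last identity to $\al$ yields
$$\D_\al\big(b(\al,\al)\big)=b(\ga,\al)+b(\al,\ga)+Z.$$
Take the skew-symmetric part, using (1) and (10), and the symmetric part, using (11). With $t$ denoting transposition, the result is
$$\M(v,v,v)=Z-Z^t,\qquad Z+Z^t=p+p^t.$$
So $\D E=0$ implies $\M=0$.

Conversely, suppose $\M=0$. Then $2q=3p-p^t$. Fix $z$ and consider the quartic form $\phi(v)=(\D_vE)(v,v,v,z)$. By (8), its derivative in the direction $w$ is $(q+3p-p^t)(w,z)=3q(w,z)$. For $w=v$, Euler's identity gives $4\phi=3\phi$. Hence $\phi=0$ and $q=0$.

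Thus $E'=\D_uE$ satisfies $E'(v,v,v,z)=0$ for all $u,v,z$. Differentiating in $v$ gives $3E'(v,w,v,z)=E'(v,z,v,w)$. Exchanging $w$ and $z$ shows that both sides vanish. By (8), $E'=0$. $\Box$

In the symplectic case, Hawkins showed that $\M=0$ makes $\pi$ quadratic in flat coordinates ([12], Theorem 2.4). The next proposition is a counterpart in arbitrary rank. Call a function or a tensor field on $Q$ {\it polynomial} if all its sufficiently high Lie derivatives along the $H_v$ vanish.

\begin{pr}
Suppose that $\pi$ is compatible with $g$. Then the $H_v$ preserve the natural volume form $\nu$ of $Q$, and the components of all $\na^k\pi$ and $\na^kR$ are polynomial. If $g$ is complete, the $H_v$ are complete.
\end{pr}

{\bf Proof.} The $B_a$ and $A^*$ have zero divergence. By (4) and the third compatibility condition,
$$\dv H_v=\sum_a(\na_a\pi)(v,a)-\sum_a\ip{C_av,a}=2\sum_a(\na_a\pi)(v,a)=0.$$
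The $A^*$ are polynomial by (3), and the $B_a$ by Proposition 2.2. Each form of the dual coframe is, up to sign, the contraction of $\nu$ with all but one of these fields. So the dual coframe is polynomial. Evaluating it on $H_v$ and on $[B_w,B_z]$ shows that $\pi$, $C$ and $R$ are polynomial. Applying the $B_a$ gives their covariant derivatives.

If $g$ is complete, so is the metric on $Q$ which makes the parallelism orthonormal. Along an integral curve of $H_v$, the squared speed is a polynomial in time. Hence the curve is defined for all time. $\Box$

\subsection{Proof of Theorem 1.1}

We begin with the Bochner formula.

\begin{pr}
Suppose that $\pi$ is compatible with $g$ and that $\D$ is an $\F^{reg}$-connection. Then
\begin{equation}
\sum_aH_aH_as=-|E|^2.
\end{equation}
Moreover, $\D^3R=0$, and the fields $W(v,w)$ kill all Casimir functions.
\end{pr}

{\bf Proof.} By continuity, it suffices to work on $P^{reg}$. There $\D$ is a flat metric partial connection along a regular foliation. So there is a local orthonormal coframe $(\theta^a)$ with $\D\theta^a=0$ (compare [5], Proposition 2.1). Let $(e_a)$ be the dual frame, and put
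$$\xi^a=\pi\theta^a,\qquad c^a_{bc}=d\theta^a(e_b,e_c),\qquad T^{ab}_{cd}=\xi^a(c^b_{cd}).$$
In this proof, repeated indices are summed. By (2), $T^{ab}_{cd}$ is symmetric in $a,b$ and is a Casimir function. Up to sign, $T$ is the tensor ${\bf T}$ of [6].

Since $[\theta^a,\theta^b]_\pi=0$, we have $L_{\xi^a}\theta^b=i_{\xi^b}d\theta^a$. With $\pi^{bk}=\pi(\theta^b,\theta^k)$, this gives
\begin{equation}
[\xi^a,e_d]=c^a_{kd}\,\xi^k,\qquad\dv\xi^a=-\pi^{bk}c^a_{bk}.
\end{equation}
In particular, each $e_d$ maps Casimir functions to Casimir functions. Since $\pi$ is divergence-free, we also have $\dv\xi^a=-\frac12\pi^{bk}c^a_{bk}$. Hence $\dv\xi^a=0$.

Put $h_d=\dv e_d=c^k_{dk}$. The divergence of the first equation in (13) is
$$\xi^a(h_d)=T^{ka}_{kd}=-T^{ak}_{dk}=-\xi^a(h_d).$$
So the $h_d$ are Casimir functions.

In any orthonormal frame, the coefficients $\Ga_{bcd}=\ip{\na_{e_b}e_c,e_d}$ and the scalar curvature are
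$$2\Ga_{bcd}=c^b_{cd}+c^c_{bd}-c^d_{bc},\qquad s=-\tfrac14c^a_{bc}c^a_{bc}-\tfrac12c^a_{bc}c^b_{ac}-h_ah_a-2e_a(h_a).$$
The last two terms of $s$ are Casimir functions. Therefore
\begin{equation}
\xi^k\xi^ks=-\tfrac12T^{ab}_{cd}T^{ab}_{cd}-T^{ab}_{cd}T^{ac}_{bd}=-T^{ab}_{cd}\,\xi^a(\Ga_{bcd}).
\end{equation}
By (13), any two successive derivatives along the $\xi^k$ kill $c^a_{bc}$, $\Ga_{bcd}$ and $e_a(\Ga_{bcd})$. The usual formula for $R$ then gives $\D^3R=0$.

The frame is a section $\sigma$ of $Q$. Along it, $H_a=\sigma_*\xi^a$ and $B_b=\sigma_*e_b-\Ga_b^*$, where $\Ga_b$ is the connection matrix. By (3) and (13),
$$W(a,b)=(c^a_{kb}+\Ga_{bak})H_k-(\xi^a\Ga_b)^*$$
along $\sigma$. So $W(a,b)$ kills Casimir functions. The coefficient of $H_k$ is $\frac12(c^b_{ak}-c^a_{bk}+c^k_{ab})$, which is skew in $a,b$. Hence
$$E_{abcd}=-\tfrac12\big(\xi^a(\Ga_{bcd})+\xi^b(\Ga_{acd})\big).$$
The right side of (14) is thus $T^{ab}_{cd}E_{abcd}$. Finally, (7) gives
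$$|E|^2=-\tfrac12E_{abcd}\big(T^{ab}_{cd}+T^{ac}_{bd}-T^{ad}_{bc}\big)=-T^{ab}_{cd}E_{abcd}.$$
This proves (12). $\Box$

\begin{pr}
Under the hypotheses of Proposition 2.4, suppose that $P$ is simply connected and that $\D R=0$. Then $\pi=\Ga(r)$ for a unimodular solution $r\in\wedge^2\K$ of $(Y\!-\!B)$.
\end{pr}

{\bf Proof.} By (12), $E=0$. So we may write $W(v,w)=W_{v\wedge w}$, with $W_A$ linear in $A\in\fr{so}(n)$. We view $R$ as a symmetric endomorphism of $\fr{so}(n)$.

By (9), $[H_u,W_A]=0$. Bracketing the last relation of (3) with $H_v$ gives
$$[W(v,w),B_z]-[W(v,z),B_w]=H_{R(w,z)v}.$$
This determines $[W(v,w),B_z]$, because that expression is skew in $v,w$. By the first Bianchi identity, the solution is
\begin{equation}
[W_A,B_z]=-H_{R(A)z}.
\end{equation}
It follows that $[W_A,W(v,w)]=-[H_v,H_{R(A)w}]=0$. Thus all the fields $H_v$, $W_A$ commute.

Consider the $O(n)$-invariant tensor field
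$$\Pi=\sum_aB_a\otimes H_a+\sum_AA^*\otimes W_A$$
on $Q$. It projects to $\pi$. It is skew-symmetric by (5) and Proposition 2.1. By (3) and (15),
\begin{align*}
L_{B_z}\Pi={}&\sum_a\big(B_a\otimes W_{z\wedge a}-R(z,a)^*\otimes H_a\big)\\
&+\sum_A\big(A^*\otimes H_{R(A)z}-B_{Az}\otimes W_A\big)=0.
\end{align*}

We show next that $W_AR=0$. The field $-[B_w,B_z]=\sum_A\phi_AA^*$, where $\phi_A=\ip{R(w,z),A}$, preserves $\Pi$. So does each $A^*$. Since $H_a\phi_A=0$, we obtain
$$\sum_{A,A'}(W_{A'}\phi_A)\,A^*\wedge A'^*=0.$$
Hence $W_A\ip{R(A'),A''}$ is totally symmetric in $A,A',A''$. As the $W_A$ commute,
$$\sum_AW_AW_A\ip{R(A'),A''}=W_{A'}W_{A''}\tr R.$$
Now $\tr R$ and $|R|^2$ are Casimir functions, so the $W_A$ kill them. Therefore
$$0=\tfrac12\sum_AW_AW_A|R|^2=\sum_A|W_AR|^2.$$

To produce Killing fields we use Kostant's connection [13]. The $O(n)$-invariant vector fields $X$ on $Q$ are the sections of the vector bundle $TQ/O(n)$ over $P$. The formula $\widetilde\na_wX=[B_w,X]$ defines a connection on this bundle. Its parallel sections are the natural lifts $\widehat Y$ of the Killing fields $Y$. Its curvature sends $X$ to
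$$[[B_w,B_z],X]=\big((XR)(w,z)\big)^*.$$
The bivector $\Pi$ is parallel, so its image is a parallel subbundle. This image is spanned by the $H_v$ and $W_A$, which kill $R$. Hence it is flat. Since $P$ is simply connected, it has a global frame $\widehat Y_1,\dots,\widehat Y_k$ with $Y_i\in\K$. Then $\Pi=\sum r^{ij}\widehat Y_i\otimes\widehat Y_j$ with constant coefficients. This defines $r\in\wedge^2\K$ with $\pi=\Ga(r)$.

Let $\al,\be,\ga$ be 1-forms on $Q$ with constant components in the parallelism. They are invariant under the $\widehat Y_i$. At a point of $Q$ they define linear forms on $\K$, and every linear form arises in this way. Expanding with $\Pi(\al,\cdot)=\sum r^{ij}\al(\widehat Y_i)\widehat Y_j$, we find that
$$\ga\big([\Pi(\al,\cdot),\Pi(\be,\cdot)]\big)$$
is the left side of $(Y\!-\!B)$. It vanishes, because $\Pi(\al,\cdot)$ and $\Pi(\be,\cdot)$ are constant combinations of the $H_v$ and $W_A$. So $r$ is a solution. It is unimodular by (B2). $\Box$

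We can now prove Theorem 1.1.

$i)\Rightarrow ii)$. By Proposition 2.3, the $H_v$ integrate to an action of $V$ on $Q$. Fix a point of $Q$. By Proposition 2.4, the curvature along its orbit has the form
$$R_0+R_1(x)+R_2(x),\qquad x\in V,$$
where $R_j$ is homogeneous of degree $j$ with values in algebraic curvature tensors. The sectional curvatures are bounded below independently of $x$. So each $R_2(x)$ has non-negative sectional curvature, and its scalar curvature $s_2(x)$ is a non-negative quadratic form.

By (12), the Laplacian of $s_2$ is $-|E|^2\le0$. Hence $s_2=0$, and so $R_2=0$. The sectional curvatures of $R_1(x)$ are then linear in $x$ and bounded below, so $R_1=0$. Thus $\D R=0$, and Proposition 2.5 applies.

$ii)\Rightarrow i)$. Let $r=\sum r^{ij}Y_i\otimes Y_j$. The first and third conditions follow from (B1) and (B2). The $\widehat Y_j$ commute with the $B_w$, so (B1) also gives
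\begin{equation}
H_v=\sum r^{ij}\ip{Y_i,v}\widehat Y_j,\qquad W(v,w)=\sum r^{ij}\ip{\na_vY_i,w}\widehat Y_j.
\end{equation}
Hence $W$ is skew-symmetric and $E=0$. By Proposition 2.2, $\M=0$.

At any point, the forms $Y\mapsto\ip{Y,v}$ and $Y\mapsto\ip{\na_vY,w}$ span $\K^*$. So (16) determines $r$ from $g$ and $\pi$. This completes the proof of Theorem 1.1. $\Box$

{\bf Proof of consequence 2.} The components of $R,\dots,\na^kR$ are bounded polynomials along the complete flows of the $H_v$. So the $H_v$ kill them. If $v\in\ker\pi$, then $H_v=-C_v^*$, and $C_v$ annihilates these tensors. Hence $C$ vanishes on $\ker\pi$ at a dense set of points, and therefore on $P^{reg}$. $\Box$

{\bf Proof of consequence 3.} By Proposition 2.3 and Poincar\'e recurrence, the $H_v$ kill every polynomial function on $Q$. In particular, $\D\pi=0$ and $\D R=0$.

It is known that $\D\pi=0$ makes $\D$ an $\F^{reg}$-connection (see [6], Section 1). Indeed, for a local Casimir function $f$ on $P^{reg}$ we have $C_{df}\be=\D_\be df\in\ker\pi$. So $C_{df}$ vanishes on $(\ker\pi)^\perp$. On $\ker\pi$, the form $\ip{C_\al\be,\ga}$ is symmetric in $\al,\be$ and skew in $\be,\ga$, so it is zero.

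Proposition 2.5 now gives $r$ on the universal covering. The components of $\Pi$ are polynomial functions which descend to $Q$, so the $H_v$ kill them. By (16), $\ad_Yr=0$ for every $Y=\sum r^{ij}\ip{Y_i(x),v}Y_j$. These $Y$ span $\im r$ as $x$ and $v$ vary. So $\om_r([X,Y],Z)$ is symmetric in $Y,Z$ and skew in $X,Y$. It vanishes, and $\im r$ is abelian. $\Box$

\subsection{Proof of Theorem 1.2}

This subsection is independent of the previous two and has its own notation. The converse assertion is immediate: the left invariant vector fields of $S$ descend to $\Lambda\backslash S$, and the inverse of the symplectic form solves $(Y\!-\!B)$.

Put $\fr g=\im r$ and $\om=\om_r$. Since $\Ga(r)$ is invertible, $\fr g$ spans every tangent space. As in [3], it follows that $P=H\backslash G$, where $G$ is the simply connected group of $\fr g$. The tensor $\Ga(r)$ is the projection of the left invariant bivector $r^l$. For every choice of base point:
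\begin{itemize}
\item $\fr h$ contains no non-zero ideal of $\fr g$, because $\fr g$ consists of vector fields;
\item $\om$ is non-degenerate on $\fr h$, because $r$ is non-degenerate on the annihilator of $\fr h$.
\end{itemize}
The difficulty is that $\fr h$ need not be zero. An example on the 2-torus is $r=\pa_x\wedge\pa_y+(\cos x\,\pa_y)\wedge(\sin x\,\pa_y)$.

{\it Step 1: choice of the base point.} We pass to the normalizer of $\fr h$, a classical device for cocompact subgroups (compare [10]).

Let $\fr u$ be the nilradical of $\fr g$ and $\fr l$ a Levi factor. Let $\fr l=\fr k+\fr a+\fr l^+$ be an Iwasawa decomposition, with restricted root spaces $\fr l_\al$. The quotient $\fr g/\fr u$ is the sum of $\fr l$ and its centre. A bar denotes the image in this quotient.

The conjugates of $\fr h$ form a compact subset of a Grassmannian. The algebra $\fr a+\fr l^++\fr u$ is solvable and acts on $\fr g$ with real eigenvalues. Its connected group therefore has a fixed point in this subset. (Induct along a chain of ideals, using that the orbits of a one-parameter group with real eigenvalues converge.) So we may assume that the normalizer $\fr n$ of $\fr h$ contains $\fr a+\fr l^++\fr u$.

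Let $N$ be the normalizer of $\fr h$ in $G$. Then $H/H^0$ is a cocompact lattice in $N/H^0$. Hence $\fr n/\fr h$ is unimodular.

{\it Step 2: $\bar{\fr h}$ contains no simple root space $\fr l_\al$.} Suppose that it contains one. Let $\fr s$ be the simple ideal of $\fr l$ containing $\fr l_\al$. Put $\fr h_1=\fr h\cap\fr u$, and let $\mu\in\fr a^*$ be the trace of $\fr a$ on $\fr h_1$. The top exterior power of $\fr h_1$ is a line of weight $\mu$ killed by $\fr l^+$. So $\mu$ is dominant.

The algebra $\fr a$ has trace zero on $\fr n/\fr h$ and on $\fr u$. Hence $\mu$ is also its trace on $\bar{\fr n}/\bar{\fr h}$. The simple root spaces generate $\fr l^+$, so the ideal $\bar{\fr h}$ of $\bar{\fr n}$ contains every positive root space whose root involves $\al$. The coefficient of $\al$ in $\mu$ is therefore at most zero. A non-zero dominant weight of an irreducible root system has all its coefficients positive. Thus $\mu$ vanishes on $\fr a\cap\fr s$.

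By the representation theory of $\fr{sl}_2$, the line above is killed by all the root vectors of $\fr s$. These generate $\fr s$, so $\fr s$ normalizes $\fr h_1$.

Take $0\ne e\in\fr l_\al$. Then $e\in\fr h+\fr u$, so $[e,\fr u]\subset\fr h_1+[\fr u,\fr u]$. Since $\fr s$ is simple, it acts trivially on the abelianization of the nilpotent algebra $\fr u/\fr h_1$. It then acts trivially on $\fr u/\fr h_1$. So $[\fr s,\fr u]\subset\fr h$.

We have $\fr g=\fr s+Z_{\fr g}(\fr s)+[\fr s,\fr u]$. Hence the subalgebra generated by $[\fr s,\fr u]$ is an ideal of $\fr g$. It lies in $\fr h$, so it is zero, and $\fr s$ is a direct factor of $\fr g$. The cocycle identity makes $\fr s$ orthogonal to the other factor, so $\om$ is non-degenerate on $\fr s$. But by Whitehead's lemma, $\om(x,y)=B(c,[x,y])$ on $\fr s$ for some $c\in\fr s$, where $B$ is the Killing form. This form is degenerate, a contradiction.

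{\it Step 3: $\fr h$ is unimodular.} Let $z\in\fr h$, and let $\delta$ be the hyperbolic part in the real Jordan decomposition of $\ad z$. It is an $\R$-diagonalizable derivation of $\fr g$ with $\delta(\fr n)\subset\fr h$. It suffices to show that $\delta=0$.

The automorphisms of $\fr g$ preserving $\fr h$ form a real algebraic group. Its Lie algebra contains $\delta$ and $\ad\fr a$, and its maximal split tori are conjugate ([4], Theorem 15.14). After conjugating $\delta$ in this group, we may assume that $\delta$ commutes with $\ad\fr a$. We still have $\delta(\fr n)\subset\fr h$.

Every derivation maps the radical into $\fr u$. So $\delta$ acts on $\fr g/\fr u$ as $\ad a$ for some $a\in\fr a$. If $\al(a)\ne0$ for a simple root $\al$, then $\fr l_\al\subset\bar{\fr h}$, contrary to Step 2. Hence $a=0$ and $\delta\fr g\subset\fr u\subset\fr n$. It follows that $\delta\fr g=\delta^2\fr g\subset\fr h$. Since $\fr g=\ker\delta\oplus\delta\fr g$, the subalgebra generated by $\delta\fr g$ is an ideal of $\fr g$. It lies in $\fr h$, so $\delta=0$.

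{\it Step 4: $\fr g$ is unimodular.} Let $h\in H$. As $G$ is connected, $\Ad_h$ acts trivially on $H^2(\fr g)$. So it fixes the class of $\om|_{\fr h}$ in $H^2(\fr h)$. The top power of this class is non-zero, because $\om|_{\fr h}$ is non-degenerate and $\fr h$ is unimodular. Hence $\det(\Ad_h|_{\fr h})=1$.

The determinant of $H$ on $\fr g/\fr h$ is therefore the restriction of the character $\chi=\det\Ad$ of $G$. So $P$ has a volume form which $G$ multiplies by $\chi^{\pm1}$. The total volume is finite, so $\chi=1$. Thus $\fr g$ is unimodular, and it is solvable by [7], [14]. This proves $i)$.

{\it Step 5: proof of $ii)$.} We modify $G$ by a torus of automorphisms, as in Auslander's theory of solvmanifolds [1]. Let $U$ be the connected subgroup with Lie algebra $\fr u$, and let $\fr c$ be a Cartan subalgebra. Then $\fr g=\fr c+\fr u$. The elliptic Jordan parts of the $\ad X$, $X\in\fr c$, commute and depend linearly on $X$. They integrate to a morphism $\tau:G\to T$, trivial on $U$. Here $T$, the closure of the image, is a compact torus of automorphisms of $G$ which acts trivially on $G/U$.

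We may assume that $T$ preserves $\om$. Indeed, $\ad X$ acts trivially on $H^2(\fr g)$, and hence so does its elliptic part. The $T$-average of $\om$ therefore lies in $\om+d\fr g^*$. Since $\fr g$ is unimodular, every form in this affine space is non-degenerate. By Cartan's formula, all the orbits of $G$ in it are open, so $G$ is transitive on it. It remains to replace $\fr c$ by a conjugate.

The group $G\rtimes T$ now acts on $G$ and preserves $r^l$. For a morphism $\sigma:G\to T$ trivial on $U$, put $G_\sigma=\{(g,\sigma(g)):g\in G\}$. This is a normal subgroup of $G\rtimes T$, and it acts simply transitively on $G$.

The group $G_{\tau^{-1}}$ is solvable and acts on $\fr g$ with real eigenvalues. As in Step 1, it fixes a point of the compact orbit $(G\rtimes T)\cdot\fr h$. Being normal, it fixes $\fr h$. Consequently $\tau(H)$ lies in the stabilizer $T_{\fr h}$ of $\fr h$ in $T$. The subgroup $H'=H\cap\tau^{-1}(T^0_{\fr h})$ has finite index in $H$.

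We use Mostow's structure theorem ([15], Theorem 3.3): a closed cocompact subgroup of a connected solvable Lie group, containing no non-trivial connected normal subgroup, meets the nilradical in a cocompact subgroup. It shows that $H'U/U$ is closed in the vector group $G/U$. So $\tau|_{H'}$ extends to a morphism $\sigma:G\to T^0_{\fr h}$ which is trivial on $U$.

The group $G_1=G_{\tau^{-1}\sigma}$ contains $H'$ and normalizes $H^0$. Identify $G_1$ with $G$ by the orbit map of the identity. Then $H'$ still acts by left translations, and $r^l$ is left invariant on $G_1$. Put $S=G_1/H^0$ and $\Lambda=H'/H^0$. The group $S$ is simply connected and solvable, and $r^l$ projects to a left invariant invertible Poisson tensor on it. The finite covering $H'\backslash G$ of $P$ is the symplectic manifold $\Lambda\backslash S$. $\Box$

\bigskip
{\bf References}

[1] {\bf Auslander L.,} {\it An exposition of the structure of solvmanifolds. Part I,} Bull. Amer. Math. Soc. {\bf 79} (1973), 227-261.

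[2] {\bf Bahayou A., Boucetta M.,} {\it Metacurvature of Riemannian Poisson-Lie groups,} J. Lie Theory {\bf 19} (2009), 439-462.

[3] {\bf Bieliavsky P., Esposito C., Waldmann S., Weber T.,} {\it Obstructions for twist star products,} arXiv:1607.06926.

[4] {\bf Borel A.,} {\it Linear algebraic groups,} second edition, Springer (1991).

[5] {\bf Boucetta M.,} {\it Solutions of the classical Yang-Baxter equation and noncommutative deformations,} arXiv:math/0511500.

[6] {\bf Boucetta M., Saassai Z.,} {\it On the local structure of noncommutative deformations,} arXiv:1401.0477.

[7] {\bf Chu B. Y.,} {\it Symplectic homogeneous spaces,} Trans. Amer. Math. Soc. {\bf 197} (1974), 145-159.

[8] {\bf D'Andrea F., Weber T.,} {\it Twist star products and Morita equivalence,} C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 1178-1184.

[9] {\bf Drinfeld V. G.,} {\it On constant, quasiclassical solutions of the quantum Yang-Baxter equation,} Sov. Math. Dokl. {\bf 28} (1983), 667-671.

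[10] {\bf Goto M., Wang H.-C.,} {\it Non-discrete uniform subgroups of semisimple Lie groups,} Math. Ann. {\bf 198} (1972), 259-286.

[11] {\bf Hawkins E.,} {\it Noncommutative rigidity,} Commun. Math. Phys. {\bf 246} (2004), 211-235.

[12] {\bf Hawkins E.,} {\it The structure of noncommutative deformations,} J. Differential Geom. {\bf 77} (2007), 385-424. arXiv:math/0504232.

[13] {\bf Kostant B.,} {\it Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold,} Trans. Amer. Math. Soc. {\bf 80} (1955), 528-542.

[14] {\bf Lichnerowicz A., Medina A.,} {\it On Lie groups with left-invariant symplectic or K\"ahlerian structures,} Lett. Math. Phys. {\bf 16} (1988), 225-235.

[15] {\bf Raghunathan M. S.,} {\it Discrete subgroups of Lie groups,} Springer (1972).

\end{document}
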